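\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\bfseries\Large}{Section~\thesection}{1em}{}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\newcommand{\ddb}{\mathrm{i}\partial\overline{\partial}}
\newcommand{\FS}{\omega_{\mathrm{FS}}}
\newcommand{\Lp}{\mathrm{L}}

\title{A short proof of the sharp $\Lp^\infty$ estimates for fully non-linear elliptic equations on compact complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

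\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Qiao's $\Lp^\infty$ estimates for fully non-linear elliptic equations whose right-hand function is bounded in $\Lp^1(\log\Lp)^n(\log\log\Lp)^r$. On a K\"ahler manifold, where the background metric may degenerate, the proof consists of a linear comparison, which bounds the volume of a sublevel set, and the summation of a series. Its inputs are Yau's existence theorem, Tian's exponential integrability and the $\Lp^1$ bound for quasi-subharmonic functions. The Hermitian case follows by moving a coordinate ball into projective space. Qiao's theorems assume $r>n$. The argument here works for every $r>n-1$, which is the optimal range when $n\geqslant2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Most existence theorems for fully non-linear equations on a compact complex manifold begin with a bound for the oscillation of the solution. For the complex Monge-Amp\`ere equation on a K\"ahler manifold of dimension $n$, Yau \cite{Yau} obtained such a bound by Moser iteration, which handles densities in $\Lp^p$ with $p>n$. Using pluripotential theory, Ko{\l}odziej \cite{Kol} weakened this hypothesis to an Orlicz condition which is met by $\Lp^1(\log\Lp)^n(\log\log\Lp)^r$ for $r>n$. His method was carried over to degenerating background metrics in \cite{EGZ,DP}.

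Building on an idea of Chen and Cheng \cite{CC}, Guo, Phong and Tong \cite{GPT} replaced pluripotential theory by comparison with auxiliary Monge-Amp\`ere equations. This gave estimates for general operators and densities in $\Lp^1(\log\Lp)^q$, $q>n$, which Guo and Phong \cite{GP} extended to Hermitian manifolds. Qiao \cite{Q} then reached the range $\Lp^1(\log\Lp)^n(\log\log\Lp)^r$, $r>n$, in both settings. Our purpose is to prove Qiao's two theorems by a much shorter argument.

Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, let $\chi$ be a positive $(1,1)$-form, and let $\varphi$ be a positive smooth function. Write $\chi_u=\chi+\ddb u$ and $V_\chi=\int_X\chi^n$, and let $\lambda(\chi_u)$ be the vector of eigenvalues of $\chi_u$ with respect to $\omega$. We consider functions $u\in\mathrm{C}^2(X)$ with
\begin{equation}\label{eq:main}
\lambda(\chi_u)\in\Gamma,\qquad f\bigl(\lambda(\chi_u)\bigr)\leqslant\varphi .
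\end{equation}
Here $\Gamma\subset\mathbb{R}^n$ is a symmetric open convex cone which contains $\Gamma_n=\{\lambda: \text{all }\lambda_j>0\}$ and lies in $\Gamma_1=\{\lambda:\sum_j\lambda_j>0\}$. The function $f\in\mathrm{C}^1(\Gamma)$ is positive and symmetric, and there are constants $\delta,\Lambda>0$ such that its partial derivatives $f_j$ satisfy, on $\Gamma$,
\begin{enumerate}[(A)]
\item $f_j>0$ for every $j$;
\item $\prod_j f_j\geqslant\delta$;
\item $\sum_j\lambda_jf_j\leqslant\Lambda f$.
\end{enumerate}
The size of a function $F\geqslant0$ is measured by the Luxemburg norm
\[
\Ent_{n,r}(F)=\inf\Bigl\{N>0:\int_X\Phi(F/N)\,\omega^n\leqslant1\Bigr\},\quad
\Phi(t)=t\log^n(1+t)\log^r\bigl(1+\log(1+t)\bigr).
\]

\begin{thm}\label{thm:kahler}
Suppose that $\omega$ and $\chi$ are K\"ahler forms with $\chi\leqslant M\omega$, and fix $r>n-1$. Every $u\in\mathrm{C}^2(X)$ satisfying \eqref{eq:main} has $\osc_Xu\leqslant C$, where $C$ depends only on $X$, $\omega$, $n$, $r$, $\delta$, $\Lambda$, $M$ and an upper bound for $\Ent_{n,r}(\varphi^n/V_\chi)$.
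\end{thm}

\begin{rmk}
The case $r>n$ is \cite[Theorem 1.3]{Q}. For $n\geqslant2$ the estimate fails when $r\leqslant n-1$, by \cite[Example 7.7]{Q}. The intermediate range was left open in \cite{Q} and in \cite[Section 2.2]{GL}. The condition $r>n-1$, and the dyadic use of H\"older's inequality that produces it, also appear in the work of Guo and Song \cite[Section 6]{GS} on gradient estimates with a fixed background form, so we claim no priority for this exponent. There the dyadic pieces are treated with an $\Lp^\infty$ estimate deduced from \cite{GPT}.
\end{rmk}

The proof in \cite{Q} passes through an energy estimate, an inequality of Trudinger type, a H\"older-Young inequality in Orlicz spaces and a logarithmic De Giorgi lemma. Shorter routes to estimates of this kind have been found since. Guedj and Lu \cite{GL} reduce Ko{\l}odziej's criterion to the $\Lp^\infty$ estimate for $\Lp^p$ densities by means of two auxiliary equations. They reach general operators through the regularity of envelopes or through a third auxiliary equation. For degenerating $\chi$, this reduction needs as input an $\Lp^\infty$ estimate that is already uniform in $\chi$, such as those of \cite{DP,GPT}. Liu \cite{Liu} proves a local estimate under Ko{\l}odziej's condition by combining an auxiliary Dirichlet problem with the iteration of \cite{GPT}. Guo, Song and Sturm \cite{GSS} give a brief heat kernel proof for the Monge-Amp\`ere equation. Their bound involves the $2n$-th moments of K\"ahler potentials against the right-hand measure, which $\Ent_{n,r}$ does not control.

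Our proof takes no uniform $\Lp^\infty$ estimate as input and uses no lemma of \cite{Q}. Let $F$ be the normalized right-hand function, let $E_s=\{u\leqslant s\}$, and suppose that $\int_{E_s}F\omega^n<\eta^n\leqslant1$. Solve a Monge-Amp\`ere equation whose density exceeds $F/\eta^n$ on $E_s$. By the minimum principle its solution $v$ satisfies $u>s+\eta v$, and Tian's inequality gives
\begin{equation}\label{eq:key}
\operatorname{Vol}(E_{s-t})\leqslant A\mathrm{e}^{-\alpha t/\eta}.
\end{equation}
This tells us how far the level must be lowered to take the volume from $\exp(-2\mathrm{e}^k)$ to $\exp(-2\mathrm{e}^{k+1})$. The Orlicz bound makes these steps summable. Hence $\{u\leqslant\min u+1\}$ cannot have small volume, and the $\Lp^1$ estimate finishes the proof.

Several of these ideas have earlier sources. The auxiliary equation comes from \cite{CC,GPT}. A density cut off to a sublevel set, followed by the plain minimum principle, is used in \cite[Section 3.3]{GL} and \cite[Section 2]{GS}, where the auxiliary solution is then bounded by a known $\Lp^\infty$ estimate. Inequality \eqref{eq:key} is of Brezis-Merle type \cite{BM}, and for the Monge-Amp\`ere equation it also follows from the capacity inequalities of \cite{Kol,EGZ}. Summing over levels goes back to De Giorgi and to \cite{Kol}, and \cite{GL1} already works with measures of sublevel sets in place of capacities. Playing the volume of a set near the minimum against the $\Lp^1$ estimate is the method of B{\l}ocki \cite{Bl}. The simplification here is that nothing beyond Tian's inequality is needed about $v$, once the induction is run on the volume.

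The same argument gives the Hermitian estimate, which for $r>n$ is \cite[Theorem 1.5]{Q}.

\begin{thm}\label{thm:hermitian}
Suppose that $\omega$ is Hermitian and $\varepsilon\omega\leqslant\chi\leqslant M\omega$ with $\varepsilon>0$, and fix $r>n-1$. Every $u\in\mathrm{C}^2(X)$ satisfying \eqref{eq:main} has $\osc_Xu\leqslant C$, where $C$ depends only on $X$, $\omega$, $n$, $r$, $\delta$, $\Lambda$, $\varepsilon$, $M$ and an upper bound for $\Ent_{n,r}(\varphi^n)$.
\end{thm}

As in \cite{Bl,GP,Q}, we localize in a coordinate ball around the minimum point of $u$. The proofs in \cite{GP,Q} then start afresh, with the Dirichlet problem for the Monge-Amp\`ere equation and a local exponential integrability theorem. We regard the ball as a subset of $\mathbb{CP}^n$, so that the K\"ahler argument applies as it stands.

Section~\ref{sec:orlicz} converts the Orlicz bound into a convergent series, and Section~\ref{sec:prelim} collects the standard facts we need. Theorems~\ref{thm:kahler} and~\ref{thm:hermitian} are proved in Sections~\ref{sec:kahler} and~\ref{sec:hermitian}. The letter $C$ may change from line to line, and depends only on the quantities listed in the statement being proved.

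\section{Orlicz norms and a summation lemma}\label{sec:orlicz}

The Orlicz hypothesis enters only through the following lemma. For integers $k\geqslant1$ put
\[
\theta_k=\exp(-2\mathrm{e}^k).
\]

\begin{lem}\label{lem:sum}
Let $r>n-1$, and let $F\geqslant0$ be a function on a measure space with $\int\Phi(F/N)\,\mathrm{d}\mu\leqslant1$. There are numbers $\eta_k>0$ such that
\begin{enumerate}[(1)]
\item $\int_EF\,\mathrm{d}\mu<\eta_k^n$ whenever $\mu(E)<\theta_k$;
\item $\sum_{k\geqslant j}\mathrm{e}^k\eta_k\leqslant CN^{1/n}j^{-(r-n+1)/n}$ for all $j\geqslant1$, where $C$ depends only on $n$ and $r$.
\end{enumerate}
\end{lem}

\begin{proof}
By scaling we may take $N=1$. Define
\[
\eta_k^n=\exp(-\mathrm{e}^k)+\int_{\{F>\exp(\mathrm{e}^k)\}}F\,\mathrm{d}\mu .
\]
Splitting $E$ according to whether $F>\exp(\mathrm{e}^k)$ gives (1). Where $F>\mathrm{e}^{\mathrm{e}}$, summing a geometric series gives
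\[
F\sum_{1\leqslant k<\log\log F}k^r\mathrm{e}^{nk}\leqslant2F(\log F)^n(\log\log F)^r\leqslant2\Phi(F).
\]
Integrating, we get $\sum_kk^r\mathrm{e}^{nk}\eta_k^n\leqslant\sum_kk^r\mathrm{e}^{nk}\exp(-\mathrm{e}^k)+2\leqslant C$. By H\"older's inequality,
\[
\sum_{k\geqslant j}\mathrm{e}^k\eta_k\leqslant\Bigl(\sum_{k\geqslant j}k^r\mathrm{e}^{nk}\eta_k^n\Bigr)^{\frac1n}\Bigl(\sum_{k\geqslant j}k^{-\frac{r}{n-1}}\Bigr)^{\frac{n-1}{n}}\leqslant Cj^{-\frac{r-n+1}{n}},
\]
where for $n=1$ the second factor is to be read as $j^{-r}$.
\end{proof}

\section[Preliminaries to the uniform estimates]{Preliminaries to the $\Lp^\infty$ estimates}\label{sec:prelim}

We quote two classical theorems. Only the existence statement of the first is used, with no bound on the solution.

\begin{thm}[Yau \cite{Yau}]\label{thm:yau}
Let $\omega$ and $\chi$ be K\"ahler forms on $X$, and let $g>0$ be smooth with $\int_Xg\,\omega^n=1$. There is a smooth function $v$ with $\chi_v>0$, $\sup_Xv=0$ and $\chi_v^n=V_\chi\,g\,\omega^n$.
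\end{thm}

\begin{thm}[Tian {\cite[Proposition 2.1]{Tian}}]\label{thm:tian}
Let $\omega$ be a K\"ahler form on $X$ and let $M>0$. There are constants $\alpha>0$ and $A\geqslant1$, depending only on $X$, $\omega$ and $M$, such that $\int_X\mathrm{e}^{-\alpha v}\omega^n\leqslant A$ for every smooth $v$ with $M\omega+\ddb v\geqslant0$ and $\sup_Xv=0$.
\end{thm}

The next proposition contains all that we use about \eqref{eq:main}. Both parts are standard, and neither requires $\omega$ or $\chi$ to be closed.

\begin{prop}\label{prop:basic}
Let $u\in\mathrm{C}^2(X)$ satisfy \eqref{eq:main}, with $\chi\leqslant M\omega$. Put $c_0=\delta^{-1}(\Lambda/n)^n$.
\begin{enumerate}[(1)]
\item At every point where $\chi_u>0$, we have $\chi_u^n\leqslant c_0\varphi^n\omega^n$.
\item $\int_X(\sup_Xu-u)\,\omega^n\leqslant C$, where $C$ depends only on $X$, $\omega$ and $M$.
\end{enumerate}
\end{prop}

\begin{proof}
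(1) At such a point $\lambda=\lambda(\chi_u)\in\Gamma_n$. Conditions (A)--(C) and the inequality of arithmetic and geometric means give
\[
\Lambda\varphi\geqslant\Lambda f(\lambda)\geqslant\sum_j\lambda_jf_j(\lambda)\geqslant n(\delta\lambda_1\cdots\lambda_n)^{1/n}.
\]

(2) Put $w=\sup_Xu-u\geqslant0$. Since $\Gamma\subset\Gamma_1$, we have $\tr_\omega\ddb w\leqslant\tr_\omega\chi\leqslant nM$. The operator $\tr_\omega\ddb$ is linear and elliptic with smooth coefficients. By the weak Harnack inequality \cite[Theorem 8.18]{GT}, $X$ is therefore covered by finitely many coordinate balls $U_i$, independent of $u$, on which
\[
\int_{U_i}w\,\omega^n\leqslant C\bigl(\inf_{U_i}w+M\bigr).
\]
If $U_l$ meets $U_i$, then $\inf_{U_l}w$ is at most the mean of $w$ over $U_i\cap U_l$, hence at most $C\int_{U_i}w\,\omega^n$. Starting from a ball in which $w$ has a zero, and using that $X$ is connected, we bound all these integrals.
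\end{proof}

\section[Uniform estimates on K\"ahler manifolds]{$\Lp^\infty$ estimates on K\"ahler manifolds}\label{sec:kahler}

Throughout this section $\omega$ and $\chi\leqslant M\omega$ are K\"ahler forms, $\alpha$ and $A$ are the constants of Theorem~\ref{thm:tian}, and $|E|=\int_E\omega^n$. Let $K$ be either $X$ or a closed coordinate ball in $X$; the second case is needed only in Section~\ref{sec:hermitian}. Let $u\in\mathrm{C}^2(K)$ and $0\leqslant F\in\mathrm{C}^0(K)$ satisfy
\begin{equation}\label{eq:super}
\chi_u^n\leqslant V_\chi F\omega^n\quad\text{at every point of $K$ where $\chi_u>0$},
\end{equation}
and write $E_s=\{x\in K:u(x)\leqslant s\}$.

\begin{lem}\label{lem:decay}
Suppose that $E_s\cap\partial K=\varnothing$ and $\int_{E_s}F\omega^n<\eta^n$, where $0<\eta\leqslant1$. Then $|E_{s-t}|\leqslant A\mathrm{e}^{-\alpha t/\eta}$ for all $t\geqslant0$.
\end{lem}

\begin{proof}
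Since $E_s$ is compact and $\int_{E_s}\eta^{-n}F\omega^n<1$, there is a smooth $g>0$ on $X$ with $\int_Xg\,\omega^n=1$ and $\eta^ng>F$ on $E_s$. Let $v\leqslant0$ be given by Theorem~\ref{thm:yau}, and let $x$ minimize $u-\eta v$ on $K$. If $x\in E_s$, then $x$ is an interior point of $K$, so at $x$
\[
\chi_u\geqslant(1-\eta)\chi+\eta\chi_v\geqslant\eta\chi_v>0 .
\]
Taking $n$-th powers and using \eqref{eq:super} gives $F(x)\geqslant\eta^ng(x)$, contrary to the choice of $g$. Hence $u(x)>s$, and
\[
u-\eta v\geqslant u(x)-\eta v(x)>s\quad\text{on }K.
\]
In particular $-v>t/\eta$ on $E_{s-t}$. As $M\omega+\ddb v\geqslant\chi_v>0$, Theorem~\ref{thm:tian} yields
\[
|E_{s-t}|\leqslant\mathrm{e}^{-\alpha t/\eta}\int_X\mathrm{e}^{-\alpha v}\omega^n\leqslant A\mathrm{e}^{-\alpha t/\eta}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:volume}
Let $r>n-1$ and $m=\min_Ku$. Suppose that $\int_K\Phi(F/N)\,\omega^n\leqslant1$ and $E_{m+1}\cap\partial K=\varnothing$. Then $|E_{m+1}|\geqslant c$, where $c>0$ depends only on $n$, $r$, $\alpha$, $A$ and $N$.
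\end{prop}

\begin{proof}
Take $\eta_k$ from Lemma~\ref{lem:sum}, and put
\[
t_k=B\mathrm{e}^k\eta_k,\qquad B=1+\alpha^{-1}(6+\log A).
\]
By Lemma~\ref{lem:sum}(2) there is an integer $j$, depending only on $n$, $r$, $B$ and $N$, with $\sum_{k\geqslant j}t_k<1$. In particular $\eta_k<1$ for $k\geqslant j$. Set $s_j=m+1$ and $s_{k+1}=s_k-t_k$. These levels decrease to a limit $s_\infty>m$.

If $k\geqslant j$ and $|E_{s_k}|<\theta_k$, then $\int_{E_{s_k}}F\omega^n<\eta_k^n$ by Lemma~\ref{lem:sum}(1), and Lemma~\ref{lem:decay} gives
\[
|E_{s_{k+1}}|\leqslant A\exp(-\alpha B\mathrm{e}^k)\leqslant\exp(-6\mathrm{e}^k)<\theta_{k+1}.
\]
Thus $|E_{m+1}|<\theta_j$ would imply $|E_{s_\infty}|=0$. This is impossible, because $E_{s_\infty}$ contains a neighbourhood of a minimum point of $u$. So we may take $c=\theta_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
By Proposition~\ref{prop:basic}(1), condition \eqref{eq:super} holds on $K=X$ with $F=c_0\varphi^n/V_\chi$. Proposition~\ref{prop:volume} applies with any $N>c_0\Ent_{n,r}(\varphi^n/V_\chi)$, and gives $|E_{m+1}|\geqslant c$. On $E_{m+1}$ we have $\sup_Xu-u\geqslant\osc_Xu-1$. Hence, by Proposition~\ref{prop:basic}(2),
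\[
c\,\bigl(\osc_Xu-1\bigr)\leqslant\int_X\bigl(\sup_Xu-u\bigr)\omega^n\leqslant C.\qedhere
\]
\end{proof}

\section[Uniform estimates on Hermitian manifolds]{$\Lp^\infty$ estimates on Hermitian manifolds}\label{sec:hermitian}

Let $\rho=\log(1+|z|^2)$ on $\mathbb{C}^n\subset\mathbb{CP}^n$, so that $\ddb\rho$ is the restriction of the Fubini-Study form $\FS$.

\begin{proof}[Proof of Theorem~\ref{thm:hermitian}]
Let $x_0$ be a minimum point of $u$. Choose holomorphic coordinates centred at $x_0$ which identify a closed neighbourhood of $x_0$ with $K=\{|z|\leqslant1\}\subset\mathbb{CP}^n$, in such a way that
\[
L^{-1}\omega\leqslant\FS\leqslant L\omega\quad\text{on }K.
\]
Using translates of the charts of a fixed finite atlas, we can take $L\geqslant1$ to depend only on $(X,\omega)$. Put
\[
\tau=\frac{\varepsilon}{3L},\qquad w=\frac{u}{\tau}+2\rho\quad\text{on }K.
\]
Then $m=\min_Kw=u(x_0)/\tau$, and $w\geqslant m+2\log2>m+1$ on $\partial K$. Since $3\tau\FS\leqslant\varepsilon\omega\leqslant\chi$, we also have
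\[
\tau(\FS+\ddb w)=3\tau\FS+\ddb u\leqslant\chi_u .
\]
At a point where $\FS+\ddb w>0$, it follows that $\chi_u>0$, and Proposition~\ref{prop:basic}(1) gives
\[
(\FS+\ddb w)^n\leqslant\tau^{-n}\chi_u^n\leqslant c_0(L/\tau)^n\varphi^n\,\FS^n .
\]
So $w$ satisfies \eqref{eq:super} on $K\subset\mathbb{CP}^n$, with both K\"ahler forms equal to $\FS$ and with
\[
F=c_1\varphi^n,\qquad c_1=c_0(L/\tau)^n\Big/\int_{\mathbb{CP}^n}\FS^n .
\]
Let $N_0>\Ent_{n,r}(\varphi^n)$ and $N=c_1L^nN_0$. Because $\Phi(t)/t$ is increasing,
\[
\int_K\Phi(F/N)\,\FS^n\leqslant L^{-n}\int_K\Phi(\varphi^n/N_0)\,\FS^n\leqslant\int_X\Phi(\varphi^n/N_0)\,\omega^n\leqslant1 .
\]
Proposition~\ref{prop:volume}, applied on $\mathbb{CP}^n$, now shows that $\{w\leqslant m+1\}$ has Fubini-Study volume at least $c$. Its volume with respect to $\omega$ is then at least $cL^{-n}$, and $u\leqslant u(x_0)+\tau$ on this set. By Proposition~\ref{prop:basic}(2),
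\[
cL^{-n}\bigl(\osc_Xu-\tau\bigr)\leqslant\int_X\bigl(\sup_Xu-u\bigr)\omega^n\leqslant C.\qedhere
\]
\end{proof}

\end{document}
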